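\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setup}[thm]{Setup}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=$(\arabic*)$}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cEnd}{\mathcal End}
\newcommand{\hc}{\widehat c}
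\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ram}{\operatorname{Ram}}
\newcommand{\orb}{\mathrm{orb}}

\title[Miyaoka's inequality without minimality]
{Miyaoka's inequality without minimality in Fujiki's class, and its equality case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Miyaoka's inequality, with an optimal error term and for arbitrary nef polarizations, for log canonical pairs in Fujiki's class with reduced boundary and pseudo-effective log canonical divisor. The error term vanishes for minimal pairs and for threefolds. We classify the compact klt K\"ahler varieties that attain equality for K\"ahler polarizations, and those with nef anti-canonical divisor and vanishing orbifold second Chern class.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Miyaoka's inequality \cite{Miy87} says that
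\begin{equation}\label{eq-Miy}
\big(3c_2(X)-c_1(X)^2\big)\cdot H_1\cdots H_{n-2}\ge0
\end{equation}
when $X$ is a projective $n$-fold with terminal singularities, $K_X$ is nef, and the $H_i$ are ample. Iwai, Matsumura and M\"uller \cite{IMM25} proved it for the orbifold Chern classes of minimal projective klt varieties, and determined when equality holds. See \cite{Mul26,Lan26} for related recent work in the algebraic setting.

Iwai, Jinnouchi and Zhang \cite[Theorem 1.1]{IJZ26} extended \eqref{eq-Miy} to Fujiki's class and to nef and big polarizations. They assume that $K_X$ is nef, and that $X$ is either canonical or non-uniruled with rational singularities. For general minimal klt K\"ahler varieties they obtain it for the polarizations $(K_X+\varepsilon\omega)^{n-2}$ with $\varepsilon$ small \cite[Theorem 1.2]{IJZ26}. They leave open the case of arbitrary polarizations on klt varieties, the case where $K_X$ is only pseudo-effective (psef), and the equality case for klt K\"ahler varieties \cite[Section 5]{IJZ26}. This paper treats these three problems.

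We start with the inequality. For a reduced divisor $D$, let $\hc_i(X,D)$ denote the orbifold Chern classes of $\Omega_X^{[1]}(\log D)$.

\begin{thm}\label{thm-main}
Let $X$ be a compact normal analytic variety of dimension $n\ge2$ in Fujiki's class, with quotient singularities in codimension two, and let $D$ be a reduced divisor. Suppose that either
\begin{enumerate}
\item $(X,D)$ is log canonical and $K_X+D$ is psef, or
\item $D=0$ and $X$ is not uniruled.
\end{enumerate}
Let $\alpha_1,\dots,\alpha_{n-2}\in H^{1,1}_{BC}(X)$ be nef, and put $\Theta=\alpha_1\cdots\alpha_{n-2}$. Then there is a smallest effective Weil $\R$-divisor $N$ such that $(K_X+D-N)\cdot E\cdot\Theta\ge0$ for every prime divisor $E$, and
\begin{equation}\label{eq-main}
\big(3\hc_2(X,D)-\hc_1(X,D)^2\big)\cdot\Theta\ \ge\ \frac{n-3}{2n}\,N^2\cdot\Theta .
\end{equation}
If $N\neq0$, then $N^2\cdot\Theta<0$. If $N\ne0$ and $D=0$, then \eqref{eq-main} is strict.
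\end{thm}

If $K_X+D$ is nef, then $N=0$. This gives the following statement, which contains \cite[Theorems 1.1 and 1.2]{IJZ26}.

\begin{cor}\label{cor-main}
In Theorem \ref{thm-main}, suppose that $K_X+D$ is nef or that $n\le3$. Then
\[
\big(3\hc_2(X,D)-\hc_1(X,D)^2\big)\cdot\alpha_1\cdots\alpha_{n-2}\ge0 .
\]
In particular, Miyaoka's inequality holds for all nef classes on every minimal klt variety in Fujiki's class.
\end{cor}

The constant $\frac{n-3}{2n}$ is optimal for every $n\ge3$, and log canonicity cannot be dropped from (1); see Examples \ref{ex-sharp} and \ref{ex-cone}.

Inequalities of this kind are known for projective varieties. For surfaces, \eqref{eq-main} goes back to \cite{Miy84}. Lu and Miyaoka \cite{LM97} removed minimality from \eqref{eq-Miy} for non-uniruled projective varieties, already with no error term in dimension three. Rousseau and Taji \cite{RT23} obtained an error term $\frac12N^2\cdot H^{n-2}$ for projective pairs. What is new in \eqref{eq-main} is its range: non-algebraic varieties, transcendental polarizations, and log canonical singularities.

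Next we determine the equality case. Nefness of $K_X$ is part of the conclusion, as it is for surfaces \cite{Lan03}.

\begin{thm}\label{thm-eq}
Let $X$ be a compact klt K\"ahler variety of dimension $n\geq2$ with $K_X$ psef, let $D=0$, and let $\alpha_1,\dots,\alpha_{n-2}$ be K\"ahler classes. Equality holds in \eqref{eq-main} if and only if some finite quasi-\'etale cover of $X$ is one of the following manifolds:
\begin{enumerate}
\item a complex torus;
\item a smooth fibration in complex tori over a curve of genus at least two;
\item a principal complex torus bundle over a smooth compact quotient of the ball $\B^2$.
\end{enumerate}
In this case $N=0$ and $K_X$ is semi-ample.
\end{thm}

If $-K_X$ is nef and $X$ is klt, then $\hc_2(X)\cdot\Theta\ge0$ by \cite[Theorem 1.3]{IJZ26}. Our method also gives the equality case there.

\begin{thm}\label{thm-anti}
Let $X$ be a compact klt K\"ahler variety of dimension $n\ge2$ with $-K_X$ nef, and let $\alpha_1,\dots,\alpha_{n-2}$ be K\"ahler classes. Then $\hc_2(X)\cdot\alpha_1\cdots\alpha_{n-2}=0$ if and only if some finite quasi-\'etale cover of $X$ is a complex torus or a $\PP^1$-bundle over a complex torus.
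\end{thm}

These two theorems answer \cite[Question 5.3]{IJZ26} for K\"ahler polarizations. With $\pm K_X$ nef, the projective case is due to \cite{IMM25}; for the smooth case see \cite{IM22,MWWZ25} and \cite[Theorem 5.4]{IJZ26}. The last reference asserts that the bundle in (3) can be taken to be a product. This holds for projective $X$ but not in general (Example \ref{ex-bundle}). We do not classify equality for non-klt pairs, or for classes that are only nef and big.

Here is an outline of the proofs. For Theorem \ref{thm-main} we follow Miyaoka's argument in the Higgs form of \cite{Sim88,Lan02}, as do \cite{IMM25,IJZ26}. The polarization is built from $K_X+D-N$, which need not be nef, and we cannot restrict to a surface. We therefore extend the Bogomolov--Gieseker inequality to such classes. Root orbifolds then take care of both the logarithmic poles and a twist by $-N/n$. In the equality case, results of Zhang, Zhang and Zhang \cite{ZZZ26} lead to quotient singularities. For Theorem \ref{thm-eq} we then construct a period map to a ball, prove that its monodromy is discrete using \cite{CCE15}, and remove the singularities by a level structure. Abundance for K\"ahler pairs, which \cite{OAI26} derives from logarithmic Iitaka subadditivity, is not used.

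\section{Preliminary results}

\subsection{Notation and conventions}
We use the terminology of \cite[Sections 2 and 3]{IJZ26}. Orbifolds are effective, and their sheaves and divisors are understood chart by chart. A variety with quotient singularities carries its standard orbifold structure. A \emph{modification} of an orbifold is obtained by blowing up a coherent ideal in the charts and resolving functorially. The space $H^{1,1}(\cdot,\R)$ and the psef cone of an orbifold are those of the underlying variety, whose K\"ahler classes contain orbifold K\"ahler forms. Bimeromorphic pull-back and push-forward preserve psef classes. We often omit pull-backs from the notation.

\subsection{Intersection numbers}
Let $Z$ be a compact orbifold of dimension $n$ in Fujiki's class, and let $\Theta$ be a product of $n-2$ nef classes. For real $(1,1)$-classes put
\[
q(\xi,\zeta)=\xi\cdot\zeta\cdot\Theta,\qquad q(\xi)=q(\xi,\xi).
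\]
By the mixed Hodge--Riemann relations \cite{DN06} on a K\"ahler resolution and a limit, $q$ has at most one positive eigenvalue. Hence:
\begin{enumerate}[label=(H\arabic*)]
\item If $q(\beta)>0$, then $q(\xi)\le q(\xi,\beta)^2/q(\beta)$.
\item If $q(\beta)=q(\xi,\beta)=0$ and $\beta\notin\ker q$, then $q(\xi)\le0$.
\end{enumerate}
In both cases equality forces $\xi\in\R\beta+\ker q$.

An $(n-1,n-1)$-class is \emph{movable} if it is nonnegative on all psef classes. We call $\beta$ \emph{$\Theta$-nef} if $\beta\Theta$ is movable. By the projection formula, this property is preserved by pull-back and push-forward along a bimeromorphic morphism, provided that $\Theta$ comes from the target.

For a reflexive sheaf $\cH$ of rank $r$ and a class $B$, put
\begin{gather*}
s(\cH)=\big(c_1(\cH)^2-2c_2(\cH)\big)\cdot\Theta,\qquad
\Delta(\cH)=q(c_1(\cH))-r\,s(\cH),\\
s(\cH\langle-B\rangle)=s(\cH)-2q(c_1(\cH),B)+r\,q(B).
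\end{gather*}
These numbers are unchanged if $\cH$ is replaced by its pull-back, modulo torsion, to a modification \cite[Lemma 2.2]{Ou25b}.

The \emph{factors} of a saturated filtration $(\cH_i)$ of $\cH$ are the sheaves $\cG_i=(\cH_i/\cH_{i-1})^{\vee\vee}$. We write $r_i$ for their ranks. Orbifold Grothendieck--Riemann--Roch \cite{MTTW25} gives, as in \cite[Proposition 3.10]{IJZ26},
\begin{equation}\label{eq-add}
s(\cH)=\sum_i s(\cG_i)-\sum_S a_S\,S\cdot\Theta\ \le\ \sum_i s(\cG_i).
\end{equation}
Here $a_S>0$, and $S$ runs over the codimension two components of the loci where some $\cH_i/\cH_{i-1}$ is not reflexive. The same holds after a twist by $\langle-B\rangle$. With $\xi_i=c_1(\cG_i)/r_i-c_1(\cH)/r$, the inequality reads
\begin{equation}\label{eq-Langer}
\frac{\Delta(\cH)}r\ge\sum_i\frac{\Delta(\cG_i)}{r_i}-\sum_i r_i\,q(\xi_i).
\end{equation}

\subsection{Slopes}
For $0\ne\cF\subset\cH$ put $\xi_\cF=c_1(\cF)/\rk\cF-c_1(\cH)/r$.

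\begin{lem}\label{lem-bound}
If $\omega_Z$ is a K\"ahler class on $Z$, there is a constant $C$ such that $C\omega_Z-\xi_\cF$ is psef for all $0\ne\cF\subset\cH$.
\end{lem}

\begin{proof}
If $\cH$ is a Hermitian bundle, the singular metric induced on $\det\cF\subset\bigwedge^{\rk\cF}\cH$ has curvature bounded above by a fixed multiple of a K\"ahler form. In general, make $\cH$ locally free on a modification and push forward.
\end{proof}

Thus slopes with respect to a movable class $\gamma$ are bounded above, and Harder--Narasimhan and Jordan--H\"older filtrations exist by the usual arguments (cf.\ \cite{GKP16}). This applies also to Higgs sheaves, for which only invariant subsheaves are considered. An ordinary sheaf has zero Higgs field. We put
\[
\delta(\gamma)=\sup_\cF\xi_\cF\cdot\gamma=\mu^{\max}_\gamma(\cH)-\mu_\gamma(\cH).
\]

\begin{lem}[\cite{Sim88}]\label{lem-Simpson}
Let $\cG\subset\Omega^1_Z$ be reflexive and $\gamma$-semistable of positive slope. Then $\cG\oplus\cO_Z$, with the Higgs field given by $\cG\to\cO_Z\otimes\Omega_Z^1$, is $\gamma$-stable.
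\end{lem}

\begin{proof}
A nonzero proper saturated invariant subsheaf has the form $\cF\oplus\cO_Z$ with $a=\rk\cF<r=\rk\cG$. Its slope is at most $\frac a{a+1}\mu_\gamma(\cG)<\frac r{r+1}\mu_\gamma(\cG)$.
\end{proof}

\subsection{Results from the literature}

\begin{thm}[{\cite[Lemma 4.8 and its proof]{IJZ26}, after \cite{CW24}}]\label{thm-HE}
Let $\beta,\alpha_1,\dots,\alpha_{n-2}$ be K\"ahler classes on a compact orbifold. A $\beta\Theta$-stable Higgs bundle $\cH$ has a Hermite--Einstein metric, and $\Delta(\cH)\ge0$. If $\Delta(\cH)=0$, its Hitchin--Simpson connection is projectively flat.
\end{thm}

\begin{thm}[{\cite[Theorems 1.1 and 1.4]{Ou25a}, \cite[Corollary 1.5]{CP25}}]\label{thm-fol}
Let $M$ be a compact K\"ahler manifold. If $M$ is not uniruled, then $K_M$ is psef. A foliation $\cF$ on $M$ with $\mu_\gamma^{\min}(\cF)>0$ for a movable class $\gamma$ is induced by a meromorphic map with rationally connected general fibre.
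\end{thm}

\begin{thm}[{\cite{BP08}; see \cite[Section 3]{CP25}}]\label{thm-BP}
Let $g\colon M\to W$ be a projective fibration from a manifold to a ball. Let $(G,h)$ be a $\Q$-line bundle with semipositive curvature current and trivial multiplier ideal. If $m(K_M+G)$ has nonzero sections on the general fibre, then the fibrewise $L^{2/m}$ Bergman metric extends to a metric on $K_{M/W}+G$ with curvature at least $[\Ram(g)]$.
\end{thm}

Here $\Ram(g)=\sum(m_E-1)E$, where $E$ runs over the prime divisors that map onto divisors, and $m_E$ is the multiplicity of $g$ along $E$.

A compact klt K\"ahler variety has a finite quasi-\'etale cover $X$ that is \emph{maximally quasi-\'etale}. Every linear representation of $\pi_1(X_{\rm reg})$ then factors through $\pi_1(X)$; see \cite[Section 2]{ZZZ26}.

\begin{thm}[{\cite[Corollaries 1.9 and 1.10]{ZZZ26}}]\label{thm-ZZZ}
Let $\omega,\alpha_1,\dots,\alpha_{n-2}$ be K\"ahler classes on a compact klt variety $X$.
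\begin{enumerate}
\item If $K_X\equiv0$ and $\hc_2(X)\cdot\Theta=0$, then $X$ is a quasi-\'etale quotient of a torus.
\item Suppose that $X$ is maximally quasi-\'etale. If $\cH$ is an $\omega\Theta$-semistable reflexive Higgs sheaf with $\Delta(\cH)=0$, then $\cEnd(\cH)$ is locally free.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Th\'eor\`eme 1]{CCE15}}]\label{thm-CCE}
Let $M$ be a compact K\"ahler manifold, and let $\rho$ be a representation of $\pi_1(M)$ whose image is torsion-free and Zariski dense in a complex semisimple group. After a modification of $M$, there is a fibration $M\to W$ onto a projective manifold of general type such that $\rho$ factors through $\pi_1(W)$.
\end{thm}

\section{Zariski decomposition with respect to a polarization}

\begin{setup}\label{setup}
Let $X,D,\Theta$ be as in Theorem \ref{thm-main}. By \cite{KO25} there is a projective bimeromorphic morphism $f\colon Y\to X$ from a variety with quotient singularities that is an isomorphism over a Zariski open set $X^\circ$ with complement of codimension at least three. Since $(X,D)$ is log canonical or $D=0$, we may assume that $D$ has normal crossings in the orbifold charts over $X^\circ$.

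Let $\sigma\colon M\to Y$ be a K\"ahler resolution such that the strict transform of $D$ and the exceptional locus of $\pi=f\sigma$ form a reduced simple normal crossing divisor $D_M$. Then $K_M+D_M$ is psef, by log canonicity in case (1) and by Theorem \ref{thm-fol} in case (2). Put $L=\sigma_*c_1(K_M+D_M)$.

Fix a K\"ahler class $\omega_M$. If $q(\omega_M)=0$, then $\Theta$ vanishes on $M$ and Theorem \ref{thm-main} is trivial. We assume that $q(\omega_M)>0$.
\end{setup}

Intersection numbers on $X$ are computed on $Y$. On any model, a divisor lying over $X\setminus X^\circ$ belongs to $\ker q$. So $L$ computes the intersection numbers of $K_X+D$, and it is equivalent to construct $N$ on $X$ or on $Y$. We follow Bauer's construction for surfaces \cite{Bau09}.

\begin{lem}\label{lem-Zar}
There is a smallest effective $\R$-divisor $N$ on $Y$ such that $P=L-N$ satisfies $q(P,E)\ge0$ for all prime divisors $E$. Moreover:
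\begin{enumerate}
\item $P$ is psef and $\Theta$-nef, and $q(P,E)=0$ for each component $E$ of $N$.
\item For small $\varepsilon>0$ there are $\Theta$-nef classes $P_\varepsilon\to P$ with
\[
q(P_\varepsilon)>0,\qquad 0\le q(L,P_\varepsilon)\le q(P_\varepsilon),
\]
and with $q(P_\varepsilon,E)=0$ for each component $E$ of $N$.
\item If $N\ne0$, then $q(N)<0$.
\end{enumerate}
\end{lem}

\begin{proof}
Modified nef classes on $M$ are limits of push-forwards of K\"ahler classes, so they are $\Theta$-nef. Push forward the divisorial Zariski decomposition \cite{Bou04} from $M$. This writes every psef class on $Y$ as a psef $\Theta$-nef class plus an effective divisor. Let $L=P_\sigma+N_\sigma$ be this decomposition for $L$.

Call an effective $\R$-divisor $N'$ admissible if $q(L-N',E)\ge0$ for all prime $E$. Then $N_\sigma$ is admissible. Since $q(E,E')\ge0$ for distinct primes, the coefficientwise minimum of two admissible divisors is admissible. By compactness there is a smallest one, $N\le N_\sigma$. If $q(P,E)>0$ for a component $E$ of $N$, we could lower its coefficient, so $q(P,E)=0$. The class $P=P_\sigma+(N_\sigma-N)$ is psef. It is therefore nonnegative on $\Theta$-nef classes as well as on effective divisors, hence on all psef classes. This proves (1).

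The class $A=\sigma_*\omega_M$ is psef and $\Theta$-nef. Since $\sigma^*A-\omega_M$ is psef, we have $q(A)=q(\sigma^*A,\omega_M)\ge q(\omega_M)>0$. Apply the construction to $L+\varepsilon A=P_\varepsilon+N_\varepsilon$. By minimality, $N_\varepsilon\le N$ and $N_\varepsilon$ increases as $\varepsilon$ decreases. The limit is admissible for $L$, so it equals $N$. Thus $P_\varepsilon\to P$, and $N_\varepsilon$ has the same support as $N$ for small $\varepsilon$. The class $P_\varepsilon-\varepsilon A=P+N-N_\varepsilon$ is psef, so
\[
q(P_\varepsilon)\ge\varepsilon q(P_\varepsilon,A)\ge\varepsilon^2q(A)>0.
\]
Also $q(L,P_\varepsilon)=q(P_\varepsilon)-\varepsilon q(A,P_\varepsilon)$. This proves (2).

Finally $q(N,P_\varepsilon)=0$. By (H1), either $q(N)<0$ or $N\in\ker q$. In the second case $0$ is admissible, so $N=0$.
\end{proof}

\section{Miyaoka's inequality}

\subsection{Generic nefness theorem}
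The next result is the logarithmic form of \cite[Theorem 1.4]{CP25}. The proof follows Campana and P\u aun \cite{CP19}. See \cite{FGSW26} for a counterpart with nef anti-log canonical divisor.

\begin{prop}\label{prop-gn}
Let $M$ be a compact K\"ahler manifold, and let $D$ be a reduced simple normal crossing divisor with $K_M+D$ psef. Then every torsion-free quotient of $\Omega^1_M(\log D)$ has psef first Chern class.
\end{prop}

\begin{proof}
Otherwise $\mu^{\max}_\gamma(\cT_M(-\log D))>0$ for some $\gamma$ in the interior of the movable cone. Such a class comes from a Gauduchon metric, so tensor products preserve $\gamma$-semistability (cf.\ \cite{Tom10,GKP16}). Let $\cF_D\subset\cT_M(-\log D)$ be the maximal destabilizing subsheaf. The bracket $\bigwedge^2\cF_D\to\cT_M(-\log D)/\cF_D$ vanishes for slope reasons. So the saturation $\cF$ of $\cF_D$ in $\cT_M$ is a foliation with $\mu_\gamma^{\min}(\cF)>0$.

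By Theorem \ref{thm-fol} and flattening, $\cF$ is induced by a fibration $g\colon M'\to W$ of compact K\"ahler manifolds with rationally connected general fibre. Here $\nu\colon M'\to M$ is a modification that contracts every divisor whose image in $W$ has codimension at least two. We may assume that the reduced divisor $D'$ formed by $\nu^{-1}(D)$ and the exceptional locus has simple normal crossings. Then $K_{M'}+D'$ is psef. Let $D^h$ be the horizontal part of $D'$. We claim that
\begin{equation}\label{eq-rel}
K_{M'/W}+D^h-\Ram(g)\quad\text{is psef.}
\end{equation}
Granting this, its push-forward $K_\cF+\nu_*D^h$ is psef. The components of $\nu_*D^h$ are not $\cF$-invariant, so $\cF_D\neq\cF$ along each of them. Hence $-c_1(\cF_D)$ is psef, which contradicts $\mu_\gamma(\cF_D)>0$.

To prove \eqref{eq-rel}, we first find a relatively ample bundle, as in \cite{CH24}. Holomorphic $2$-forms on $M'$ come from $W$. So a rational class near a K\"ahler class has the form $a=a^{1,1}+g^*(\psi+\bar\psi)$, with $a^{1,1}$ K\"ahler and $\psi\in H^{2,0}(W)$. Let $d$ be the fibre dimension and $v=g_*(a^d)\in\Q_{>0}$. Then
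\[
a-\frac{g^*g_*(a^{d+1})}{(d+1)v}=a^{1,1}-g^*\{\theta\}
\]
for a closed real $(1,1)$-form $\theta$ on $W$. This rational $(1,1)$-class is the class of a $g$-ample $\Q$-line bundle $A$.

Fix a rational $\varepsilon>0$. For small $t>0$ the class $\varepsilon a^{1,1}+tD^h$ contains a K\"ahler form $\omega'$. So $G=D^h+\varepsilon A$ has a metric $h$ with curvature $(1-t)[D^h]+\omega'-\varepsilon g^*\theta$ and trivial multiplier ideal. Moreover $K_{M'}+G$ is big on the general fibre.

Over a ball on which $\theta=dd^cu$, apply Theorem \ref{thm-BP} to $he^{-\varepsilon g^*u}$. This change of $h$ multiplies the fibrewise Bergman metric by the same factor. Hence the Bergman metric of $h$, which is globally defined, has curvature at least $[\Ram(g)]-\varepsilon g^*\theta$. Letting $\varepsilon\to0$ gives \eqref{eq-rel}.
\end{proof}

\subsection{Bogomolov--Gieseker inequality}
For nef $\beta$, compare the next result with \cite[Corollary 4.9]{IJZ26}. The change of polarization in its proof is modelled on \cite{Lan04}.

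\begin{prop}\label{prop-BG}
Let $Z$ be a compact K\"ahler orbifold, let $\Theta=\alpha_1\cdots\alpha_{n-2}$ with $\alpha_i$ nef, and let $\beta$ be $\Theta$-nef with $q(\beta)>0$. Every $\beta\Theta$-semistable reflexive Higgs sheaf $\cH$ satisfies $\Delta(\cH)\ge0$.
\end{prop}

\begin{proof}
We begin with an estimate for an arbitrary $\cH$ of rank $r$. Its Harder--Narasimhan factors satisfy $|q(\xi_i,\beta)|\le r\delta(\beta\Theta)$. If they all have $\Delta\ge0$, then \eqref{eq-Langer} and (H1) give
\begin{equation}\label{eq-delta}
\Delta(\cH)\ge-r^4\,\delta(\beta\Theta)^2/q(\beta).
\end{equation}

\emph{Step 1: $\beta$ and the $\alpha_i$ are K\"ahler.} By \eqref{eq-Langer} and (H1) for a Jordan--H\"older filtration, we may assume that $\cH$ is stable. Psef classes of bounded degree form a bounded set, and the $\xi_\cF$ lie in a lattice. By Lemma \ref{lem-bound}, there is thus $c>0$ such that $q(\xi_\cF,\beta)\le-c$ for all invariant subsheaves of smaller rank.

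Pass to a K\"ahler modification on which $\cH$ becomes locally free. The same bound holds there for the pulled-back classes. Add $\varepsilon$ times a K\"ahler class to each of the $n-1$ factors. This changes $\beta\Theta$ by a movable class that tends to zero, so by Lemma \ref{lem-bound} the bundle stays stable for small $\varepsilon$. Apply Theorem \ref{thm-HE} and let $\varepsilon\to0$.

\emph{Step 2: $\beta$ is K\"ahler.} Put $\Theta_\varepsilon=\prod(\alpha_i+\varepsilon\beta)$. Lemma \ref{lem-bound} gives $\delta(\beta\Theta_\varepsilon)\to0$. By Step 1, \eqref{eq-delta} holds for $\Theta_\varepsilon$, and we pass to the limit.

\emph{Step 3: the general case.} We use induction on $r$. Put $\beta_t=(1-t)\beta+t\omega_Z$ with $\omega_Z$ K\"ahler. For $t\in[0,1]$ this class is $\Theta$-nef and $q(\beta_t)>0$. The function $\delta(\beta_t\Theta)$ is finite and is a supremum of affine functions, so it is continuous on $[0,1]$. Let $t_0$ be its largest zero. If $t_0=1$, use Step 2. Otherwise, for $t>t_0$ the Harder--Narasimhan factors for $\beta_t\Theta$ have smaller rank, so \eqref{eq-delta} holds for $\beta_t$. Let $t\downarrow t_0$.
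\end{proof}

\subsection{Twisted subsheaves of logarithmic forms}
Let $D_Z$ be a reduced divisor on a compact K\"ahler orbifold $Z$ with normal crossings in every chart. The \emph{root orbifold} $Z_m$ is obtained by taking $m$-th roots of the local coordinates that define $D_Z$. It is a K\"ahler orbifold with the same underlying variety, and $D_m=\frac1mD_Z$ is a reduced normal crossing divisor on it. The bundle $\Omega^1_Z(\log D_Z)$ pulls back to $\Omega^1_{Z_m}(\log D_m)$.

The maps between charts are flat and Galois. So the saturated subsheaves of a pulled-back sheaf are exactly the pull-backs of saturated subsheaves. In particular, pull-back preserves semistability and minimal slopes.

\begin{prop}\label{prop-key}
Let $Z,\Theta,\beta$ be as in Proposition \ref{prop-BG}. Let $B$ be an effective $\R$-divisor supported in $D_Z$ with $q(B,\beta)=0$. Let $\cE\subset\Omega_Z^1(\log D_Z)$ be reflexive with $\mu^{\min}_{\beta\Theta}(\cE)\ge0$, and put $d=q(c_1(\cE),\beta)$. Then
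\[
s(\cE\langle-B\rangle)\le\frac{d^2}{3q(\beta)}.
\]
If equality holds with $B=0$ and $d>0$, then the maximal destabilizing subsheaf $\cG_1$ has rank two and degree $d$, and $3s(\cG_1)=q(c_1(\cG_1))=d^2/q(\beta)$.
\end{prop}

\begin{proof}
Normalize $q(\beta)=1$. Let $\cG_i$ be the Harder--Narasimhan factors, with degrees $d_i\ge0$, and put $s_i=s(\cG_i\langle-B\rangle)$. By Proposition \ref{prop-BG} and (H1),
\begin{equation}\label{eq-si}
s_i\le\frac{q(c_1(\cG_i)-r_iB)}{r_i}\le\frac{d_i^2}{r_i}.
\end{equation}
By \eqref{eq-add}, it suffices to bound $\sum s_i$. If $d=0$ we are done, so assume $d>0$.

Let $B'$ be an effective $\Q$-divisor close to $B$ whose support is exactly $D_Z$. Choose $m$ with $mB'$ integral. On $Z_m$ we have
\[
\cG_1(-B')\subset\Omega^1_{Z_m}(\log D_m)(-D_m)\subset\Omega^1_{Z_m},
\]
and this subsheaf is semistable of positive slope. Lemma \ref{lem-Simpson} and Proposition \ref{prop-BG} give $\Delta(\cG_1(-B')\oplus\cO)\ge0$. Letting $B'\to B$, we get
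\begin{equation}\label{eq-s1}
s_1\le\frac{q(c_1(\cG_1)-r_1B)}{r_1+1}\le\frac{d_1^2}{r_1+1}.
\end{equation}
Since the slopes decrease, \eqref{eq-si} also gives $\sum_{i\ge2}s_i\le d_1(d-d_1)/r_1$.

If $r_1=1$, then $s_1=q(c_1(\cG_1)-B)$, so \eqref{eq-s1} gives $s_1\le0$. Hence $\sum s_i\le d^2/4$. If $r_1\ge2$, then
\[
\sum s_i\le\frac{d_1^2}3+\frac{d_1(d-d_1)}2=\frac{d^2}3-\frac{(d-d_1)(2d-d_1)}6\le\frac{d^2}3 .
\]
Equality requires $r_1=2$, $d_1=d$, and equality throughout \eqref{eq-s1}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
We work in Setup \ref{setup}. The assertions about $N$ are in Lemma \ref{lem-Zar}.

\emph{Step 1: a K\"ahler model.} Let $D_Y$ be the strict transform of $D$. Since $Y$ is in Fujiki's class, the blow-up of some ideal on $Y$ is K\"ahler. So there is a modification of orbifolds $\tau\colon Z\to Y$ with the following properties:
\begin{itemize}
\item $Z$ is K\"ahler;
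\item $\cE=\tau^*\Omega_Y^{[1]}(\log D_Y)/\mathrm{torsion}$ is locally free;
\item the preimage of $D\cup\operatorname{Supp}N\cup(X\setminus X^\circ)$ is a normal crossing divisor $D_Z$.
\end{itemize}
The natural meromorphic map from $\cE$ to $\Omega_Z^1(\log D_Z)$ is holomorphic over $X^\circ$. Twisting $\cE$ by a divisor over $X\setminus X^\circ$ changes none of our numbers, so we may assume $\cE\subset\Omega^1_Z(\log D_Z)$. If $D=0$, no twist is needed. We have
\[
c_1(\cE)\in L+\ker q,\qquad s(\cE)=q(L)-2\hc_2(X,D)\cdot\Theta .
\]

A torsion-free quotient $\cQ$ of $\cE$ corresponds generically to a torsion-free quotient $\cQ_M$ of $\Omega_M^1(\log D_M)$. The classes $\tau_*c_1(\cQ)$ and $\sigma_*c_1(\cQ_M)$ differ by $f$-exceptional divisors. So Proposition \ref{prop-gn} gives
\begin{equation}\label{eq-gn}
\mu_{\beta\Theta}^{\min}(\cE)\ge0\quad\text{for every $\Theta$-nef class $\beta$ on $Y$.}
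\end{equation}

\emph{Step 2: the inequality.} Apply Proposition \ref{prop-key} with $\beta=P_\varepsilon$ and $B=N/n$. Since $0\le d\le q(P_\varepsilon)$, the limit $\varepsilon\to0$ gives
\begin{equation}\label{eq-twisted}
s(\cE\langle-N/n\rangle)\le q(P)/3 .
\end{equation}
Now $q(L,N)=q(N)$ and $q(P)=q(L)-q(N)$. So \eqref{eq-twisted} says
\[
q(L)-2\hc_2(X,D)\cdot\Theta-\frac{q(N)}n\le\frac{q(L)-q(N)}3,
\]
which is \eqref{eq-main}.

\emph{Step 3: strictness.} Suppose $D=0$ and $N\ne0$. We use a fractional elementary transformation, in the spirit of \cite{Miy08}. Since $q(N)<0$, some component $E$ of $N$ has $q(N,E)<0$. Then $q(E)<0$ too.

Choose $Z$ so that, in addition, the strict transform $\widetilde E$ is smooth and the Jacobian ideal of $E$ becomes principal. The pull-back of the conormal map $\cO(-E)|_E\to\Omega_Y^1|_E$ then saturates to an exact sequence of bundles
\[
0\to\cL\to\cE|_{\widetilde E}\to\cQ\to0,\qquad\deg\cL\ge-q(E).
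\]
Here degrees on $\widetilde E$ are taken against $\Theta$. Since $\deg\cE|_{\widetilde E}=q(L,E)=q(N,E)$, we have
\[
e:=\deg\cQ-\frac{n-1}nq(N,E)\le q(E)+\frac{q(N,E)}n<0 .
\]

On $Z_m$, put $E_m=\frac1m\widetilde E$ and $\cE_m=\ker(\cE\to\cQ|_{E_m})$. Grothendieck--Riemann--Roch gives
\[
s(\cE_m\langle-N/n\rangle)=s(\cE\langle-N/n\rangle)-\frac{2e}m+\frac{n-1}{m^2}\,q(\widetilde E).
\]
Since $q(\widetilde E,P_\varepsilon)=0$, the bundles $\cE_m$ and $\cE$ have the same degree and minimal slope for $P_\varepsilon\Theta$. So \eqref{eq-twisted} holds for $\cE_m$ as well. Taking $m$ large shows that it is strict for $\cE$. \qed

\section{The equality cases}

In this section $X$ is a compact klt K\"ahler variety, and $\omega=\alpha_0,\alpha_1,\dots,\alpha_{n-2}$ are K\"ahler classes. Take $f\colon Y\to X$ and $\pi\colon M\to X$ as in Setup \ref{setup}; now $Y$ is K\"ahler. Saturated subsheaves on $X$ and on $Y$ correspond, with the same slopes and Chern numbers, and we use the same letters for both.

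We choose $\pi$ to be a composite of blow-ups over a subset of codimension at least two. Then there are effective $\pi$-exceptional $\R$-divisors $F_i$ such that $\omega_i=\alpha_i-F_i$ is K\"ahler on $M$. Let $E_j$ be the $\pi$-exceptional prime divisors.

\subsection{Change of polarization}
The argument for part (1) below is adapted from \cite{SvH23,HX23}.

\begin{lem}\label{lem-ker}\leavevmode
\begin{enumerate}
\item The kernel of $q$ on $H^{1,1}(Y,\R)$ is spanned by the $f$-exceptional divisors.
\item Fix a reflexive sheaf $\cH$ and $c\in\R$. Modulo $\ker q$, the subsheaves $\cF\subset\cH$ with $q(c_1(\cF),\omega)\ge c$ have only finitely many first Chern classes.
\end{enumerate}
\end{lem}

\begin{proof}
(1) It suffices to show that a class $\xi$ on $M$ with $\xi\Theta=0$ is a combination of the $E_j$. We replace the factors $\alpha_i$ by $\omega_i$ one at a time, each time changing $\xi$ by such a combination so that the product stays zero. At the end $\xi\omega_1\cdots\omega_{n-2}=0$, so $\xi=0$ by \cite{DN06}.

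Suppose then that $\xi\alpha_i\Theta'=0$, where $\Theta'$ is the product of the other factors. Let $q'$ be the form defined by $\omega_i\Theta'$, and let $J=\{j: E_j\alpha_i\Theta'=0\}$. The classes $\xi$ and $E_j$, $j\in J$, are $q'$-orthogonal to $\alpha_i$, and $q'(\alpha_i)>0$. So $q'$ is negative semidefinite on their span. Subtracting from $\xi$ a combination of these $E_j$, we may assume that $q'(\xi,E_j)=0$ for $j\in J$.

Consider the form defined by $\Theta'$ on $E_j$. For $j\in J$, the class $\xi|_{E_j}$ is orthogonal to the K\"ahler class $\omega_i$. For $j\notin J$, it is orthogonal to the nef class $\alpha_i$, which is not in the kernel. By (H1) and (H2), $\xi^2E_j\Theta'\le0$ in both cases. Now
\[
0=\xi^2\alpha_i\Theta'=q'(\xi)+\xi^2F_i\Theta'
\]
is a sum of nonpositive terms. Hence $q'(\xi)=0$, and (H1) gives $\xi\omega_i\Theta'=0$.

(2) Let $\zeta$ be psef on $M$. Subtract from $\zeta$ the $\pi$-exceptional components of its divisorial negative part. The result $\zeta'$ is psef, and $\zeta'E_j$ is nonnegative on products of nef classes. Therefore $\zeta'\omega_0\cdots\omega_{n-2}\le\zeta'\omega\Theta=\zeta\omega\Theta$. So psef classes of bounded $\omega\Theta$-degree are bounded modulo the $E_j$. By Lemma \ref{lem-bound}, the classes in (2) are bounded modulo $\ker q$. They lie in a lattice, and $\ker q$ is a rational subspace by (1).
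\end{proof}

\begin{lem}\label{lem-move}
Let $\beta$ be a $\Theta$-nef class on $Y$ with $q(\beta)>0$. A $\beta\Theta$-stable reflexive Higgs sheaf $\cH$ with $\Delta(\cH)=0$ is $\omega\Theta$-stable.
\end{lem}

\begin{proof}
Put $\beta_t=(1-t)\beta+t\omega$. If the claim fails, Lemma \ref{lem-ker}(2) gives a first $t\in(0,1]$ at which some proper saturated invariant subsheaf $\cF$ has $q(\xi_\cF,\beta_t)=0$. Then $\cF$ and $\cH/\cF$ are $\beta_t\Theta$-semistable. Proposition \ref{prop-BG} and \eqref{eq-Langer} give $q(\xi_\cF)\ge0$. By (H1), $\xi_\cF\in\ker q$. This contradicts $q(\xi_\cF,\beta)<0$.
\end{proof}

\subsection{Reduction to quotient singularities}
Assume equality in Theorem \ref{thm-eq} or Theorem \ref{thm-anti}. In the first case $N=0$ by Theorem \ref{thm-main}, so $K_X$ is $\Theta$-nef and $(3\hc_2-\hc_1^2)\cdot\Theta=0$. These conditions pass to quasi-\'etale covers. So we may assume that $X$ is maximally quasi-\'etale. We are in one of two cases:
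\begin{enumerate}[label=(\Alph*)]
\item $\cE=\Omega_X^{[1]}$, $L=K_X$ and $s(\cE)=q(L)/3$;
\item $\cE=\cT_X$, $L=-K_X$ and $s(\cE)=q(L)$.
\end{enumerate}
In both, $L$ is psef and $\Theta$-nef. Every quotient of $\cE$ has nonnegative degree for $L\Theta$ and for $\omega\Theta$. In case (A) this is \eqref{eq-gn}. In case (B) it is \cite[Proposition 4.5]{IJZ26}, which gives $\mu^{\min}(\cT_X)\ge0$ for every product of $n-1$ nef classes.

If $L\in\ker q$, then $K_X\equiv0$ by Lemma \ref{lem-ker}(1) and the negativity lemma. So $X$ is a torus quotient by Theorem \ref{thm-ZZZ}(1). From now on we assume $L\notin\ker q$. Then $q(L,\omega)>0$ by (H1).

\begin{lem}\label{lem-filt}
There is a saturated filtration $(\cE_i)$ of $\cE$ whose factors satisfy:
\begin{enumerate}
\item $s(\cE)=\sum s(\cG_i)$;
\item $c_1(\cG_i)\in\lambda_iL+\ker q$, with $\lambda_i\ge0$, $\lambda_1>0$ and $\sum\lambda_i=1$;
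\item each $\cG_i$ is $\omega\Theta$-stable with $\Delta(\cG_i)=0$, with one exception. In case $\mathrm{(A)}$ with $q(L)>0$, we have $r_1=2$ and $\lambda_1=1$, and the assertion for $i=1$ holds for the Higgs sheaf $\cG_1\oplus\cO$ instead.
\end{enumerate}
\end{lem}

\begin{proof}
We take the Harder--Narasimhan filtration for a suitable $\beta\Theta$ and refine it so that the factors are stable. By Lemma \ref{lem-move}, it is enough to prove (3) with $\beta$ in place of $\omega$. The signs of the $\lambda_i$ will follow from those of the slopes.

Suppose $q(L)=0$, so that $s(\cE)=0$. Take $\beta=L+\varepsilon\omega$. We have $q(c_1(\cE_i),L)\le0\le q(c_1(\cE_i),\beta)$, hence $q(c_1(\cE_i),\omega)\ge0$. By Lemma \ref{lem-ker}(2), the classes $c_1(\cE_i)$ lie, modulo $\ker q$, in a finite set independent of $\varepsilon$. So $q(c_1(\cE_i),L)=0$ for small $\varepsilon$. Proposition \ref{prop-BG} and (H2) now give
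\[
0=s(\cE)\le\sum s(\cG_i)\le\sum q(c_1(\cG_i))/r_i\le0.
\]
Equality holds term by term, which proves the lemma in this case.

Suppose $q(L)>0$, and take $\beta=L$. The degrees $d_i\geq0$ add up to $q(L)$. In case (B), \eqref{eq-si} gives
\[
q(L)=s(\cE)\le\sum s(\cG_i)\le\sum\frac{d_i^2}{r_i\,q(L)}\le q(L),
\]
and we conclude by the equality case of (H1). In case (A), we leave the maximal destabilizing subsheaf $\cG_1$ unrefined. Proposition \ref{prop-key}, Lemma \ref{lem-Simpson} and (H1) give the assertions about $\cG_1$, and also $s(\cG_1)=s(\cE)$. The other factors have degree zero, so $s(\cG_i)\le q(c_1(\cG_i))/r_i\le0$. By \eqref{eq-add}, these are all equalities.
\end{proof}

\begin{prop}\label{prop-orb}
The variety $X$ has quotient singularities. The $\cE_i$ are subbundles of $\cE$ on the orbifold $X$, and $c_1(\cG_i)=\lambda_iL$.
\end{prop}

\begin{proof}
We argue locally, as in \cite[Section 2]{IMM25}. By Theorem \ref{thm-ZZZ}(2), the algebra $\mathcal A=\cEnd(\cG_i)$ is locally free. In the exceptional case we use that it is a direct summand of $\cEnd(\cG_1\oplus\cO)$. The map $\mathcal A\otimes\mathcal A^{\rm op}\to\cEnd(\mathcal A)$ is an isomorphism in codimension one, hence everywhere. So $\mathcal A$ is locally a matrix algebra, and locally $\cG_i\cong\cL_i^{\oplus r_i}$ with $\cL_i$ reflexive of rank one.

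We claim that $\cL_i$ is $\Q$-Cartier. Let $G$ be a line bundle on $M$ that agrees with $\det\cG_i$ away from the $E_j$. By Lemma \ref{lem-ker}(1), $c_1(G)=\lambda_iL+\sum a_jE_j$. All these classes are rational, so we may take the coefficients rational. A multiple of $G-\lambda_iL-\sum a_jE_j$ is then a line bundle with zero integral Chern class. Since $X$ has rational singularities, this bundle is trivial over every Stein open subset of $X$. Thus $\det\cG_i$ is $\Q$-Cartier, and so is $\cL_i$.

Let $U$ be a small Stein neighbourhood of a point of $X$. Successive index one covers give a finite quasi-\'etale cover $V\to U$ on which the reflexive pull-backs $\cG_{i,V}$ are free. By Lemma \ref{lem-filt}(1) and \eqref{eq-add}, the quotients $\cE_i/\cE_{i-1}$ are reflexive in the orbifold charts outside a subset of codimension three in $X$. Taking invariants under finite groups is exact. So the sequences of reflexive pull-backs
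\[
0\to\cE_{i-1,V}\to\cE_{i,V}\to\cG_{i,V}\to0
\]
are exact outside a set $T\subset V$ of codimension at least three.

The space $V$ is Stein and klt, hence Cohen--Macaulay, so $H^1(V\setminus T,\cO)=0$. By induction on $i$, these sequences split on $V\setminus T$, and by reflexivity they are split sequences of free sheaves on $V$. In particular $\cT_V$ is free. A klt space with locally free tangent sheaf is smooth \cite{GKKP11,KS21}. So $V$ is smooth and provides an orbifold chart. The last assertion follows by pushing forward Lemma \ref{lem-filt}(2) from $Y$.
\end{proof}

By Theorem \ref{thm-HE}, the bundles in Lemma \ref{lem-filt}(3) now carry projectively flat connections.

\subsection{Proof of Theorem \ref{thm-eq}}
We continue in case (A), and put $k=r_1$.

\emph{Step 1: the period map.} The Higgs bundle $\cG_1\oplus\cO$ is stable with $\Delta=0$. For $q(L)>0$ this is Lemma \ref{lem-filt}. For $q(L)=0$ it follows from Lemma \ref{lem-Simpson} and $s(\cG_1)=q(c_1(\cG_1))=0$.

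As in \cite[Sections 8 and 9]{Sim88}, its projectively flat connection gives a representation $\rho\colon\pi_1^\orb(X)\to PU(k,1)$ and an equivariant holomorphic map $p$ from the universal orbifold cover to $\B^k$. The codifferential of $p$ is the inclusion $\cG_1\subset\Omega^1_X$, so $p$ is a submersion. The normalized K\"ahler--Einstein form of $\B^k$ induces a semipositive form $\eta$ of rank $k$ on $X$, in the class $c_1(\cG_1)=\lambda_1K_X$. If $q(L)=0$, then $\eta^2=0$ and $k=1$. Otherwise $k=2$ and $\lambda_1=1$.

By Selberg's lemma, after a finite quasi-\'etale cover the image $\Gamma$ of $\rho$ is torsion-free. Then $\rho$ factors through $\pi_1(X)$, and $p$ is defined on a Galois covering $\widehat X\to X$ with group $\Gamma$. Choose an orbifold metric on $X$ for which $p$ is a Riemannian submersion. It is complete on $\widehat X$, so lifting radial geodesics gives a diffeomorphism of orbifolds
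\begin{equation}\label{eq-prod}
\widehat X\cong F\times\B^k\quad\text{over }\B^k.
\end{equation}
Hence $p$ is surjective with connected fibres, and $\Gamma$ acts cocompactly on $\B^k$. If $k=n$, then $X=\B^2/\Gamma$ and we are done. Assume $k<n$.

\emph{Step 2: $\Gamma$ is Zariski dense.} Let $H\subset PU(k,1)$ be its real Zariski closure. If $H$ is not reductive, it fixes a boundary point. The Busemann function $b$ of that point changes by additive constants under $\Gamma$, and $dd^cb$ is a multiple of the K\"ahler form. Then $\eta$ is exact, which contradicts $q(L,\omega)>0$.

So $H$ is reductive, and by Mostow's theorem it has a totally geodesic orbit. The distance to this orbit is $\Gamma$-invariant, hence bounded. So the orbit is all of $\B^k$. The Lie algebra of $H$ then contains the noncompact part of a Cartan decomposition, and $H=PU(k,1)$.

\emph{Step 3: $\Gamma$ is discrete.} Apply Theorem \ref{thm-CCE} on a resolution $M$ of $X$ as in Setup \ref{setup}. We get $g\colon M\to W$ with $K_W$ big. Choose a K\"ahler form $\omega_W$ such that $K_W-\{\omega_W\}$ is psef. Apply Proposition \ref{prop-gn} to the quotient of $\Omega_M^1(\log D_M)$ by the saturation of $g^*\Omega^1_W$. It shows that $K_M+D_M-g^*\{\omega_W\}$ is psef.

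The movable class $\pi^*(\{\eta\}^k\omega^{n-k-1})$ vanishes on exceptional divisors. It also vanishes on $\pi^*K_X$, because $\eta^{k+1}=0$. Therefore the nonnegative form $g^*\omega_W\wedge\eta^k\wedge\omega^{n-k-1}$ is zero on a Zariski open set. This means that $dg$ vanishes on $\ker dp$. So the general fibre of $g$ has dimension at least $n-k$.

This fibre lifts to $\widehat X$, since $\rho$ is trivial on it, and $p$ is constant on the compact lift. The fibres of $p$ are irreducible of dimension $n-k$, so one of them is compact. By \eqref{eq-prod}, $p$ is proper. Thus $\Gamma$ acts properly discontinuously and freely on $\B^k$, and $p$ descends to a submersion of orbifolds $X\to S=\B^k/\Gamma$.

\emph{Step 4: a smooth cover.} The cotangent bundle of a fibre $F$ is filtered by the bundles $\cG_i|_F$ with $i\ge2$. They are projectively flat with first Chern class $\lambda_iK_X|_F=0$. So $c_1(F)=c_2(F)=0$. By Theorem \ref{thm-ZZZ}(1), or directly if $F$ is a curve, $F=\C^{n-k}/\Pi$ for a crystallographic group $\Pi$. By \eqref{eq-prod} there is an exact sequence
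\[
1\to\Pi\to\pi_1^\orb(X)\to\Gamma\to1 .
\]

The translation lattice $\Lambda$ is characteristic in $\Pi$, and the finite group $\Pi/\Lambda$ acts faithfully on it. By Minkowski's lemma it acts faithfully on $\Lambda/3\Lambda$. So the kernel of the conjugation action of $\pi_1^\orb(X)$ on $\Lambda/3\Lambda$ meets $\Pi$ exactly in $\Lambda$. The corresponding finite quasi-\'etale cover $X'$ is a manifold. It has a submersion $h\colon X'\to S'$ onto an \'etale cover of $S$, whose fibres are complex tori. If $k=1$, this is case (2).

\emph{Step 5: the case $k=2$.} Here $\lambda_1=1$, so $K_{X'/S'}\equiv0$. We have $\Omega^1_{X'/S'}=h^*\mathcal V$, where $\mathcal V$ is the Hodge bundle of $R^1h_*\R$. This variation of Hodge structure is polarized by $\omega$. By Griffiths' formula, the curvature of $\det\mathcal V$ is semipositive and vanishes only where the Kodaira--Spencer map does. Since $c_1(\mathcal V)=0$, all fibres are isomorphic. By the Fischer--Grauert theorem, $h$ is a holomorphic fibre bundle.

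The monodromy preserves a lattice and the Hodge metric, so it is finite. After an \'etale base change it is trivial, and the structure group reduces to translations. This is case (3).

\emph{Step 6: the converse.} In each of the three cases, $\Omega_{X'}^1$ is an extension of $h^*\mathcal V$ by $h^*\Omega^1_{S'}$. In case (2), $\deg\mathcal V\ge0$ by Griffiths' formula, and $c_1^2=c_2=0$. In cases (1) and (3), $\mathcal V$ is trivial and $3c_2(S')=c_1(S')^2$. So $3c_2(X')=c_1(X')^2$, and $K_{X'}$ is the pull-back of an ample bundle on $S'$. Hence $K_X$ is semi-ample, $N=0$, and equality holds in \eqref{eq-main}. \qed

\subsection{Proof of Theorem \ref{thm-anti}}
We continue in case (B), and put $r=r_1$. Let $\varpi\colon\PP\to X$ be the orbifold of lines in $\cG_1$. It is a flat $PU(r)$-bundle, hence K\"ahler, and $\cT_\PP=\cT_{\PP/X}\oplus\varpi^*\cT_X$ holomorphically. Let $\zeta$ be the closed semipositive form that is Fubini--Study on the fibres and zero on the second summand.

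The tautological line bundle $\cL\subset\varpi^*\cG_1\subset\cT_\PP$ is a regular foliation by curves, and
\[
c_1(\cL)=\frac{\lambda_1}r\varpi^*L-\{\zeta\},\qquad c_1(\cT_\PP)=\varpi^*L+r\{\zeta\}.
\]
Since $\zeta^r=0$, the bundle $\cL$ has positive degree against the movable class $\{\zeta\}^{r-1}\varpi^*(\omega\Theta)$. By Theorem \ref{thm-fol} on a resolution, the general leaf is a rational curve.

The foliation is regular in the orbifold charts, and $\varpi^{-1}(X_{\rm sing})$ has codimension at least two. So the leaves that meet this set fill a set of measure zero. Choose a leaf $C\cong\PP^1$ that avoids it. Its normal bundle is flat, so $c_1(\cT_\PP)\cdot C=c_1(\cL)\cdot C=2$. Also $\zeta|_C=0$. It follows that $\lambda_1=r$. Since $\lambda_1\le1$, we get $r=\lambda_1=1$.

Thus $\lambda_i=0$ for $i\ge2$, and these $\cG_i$ are Hermitian flat. As $X$ is maximally quasi-\'etale, the isotropy groups act trivially on their fibres. So every isotropy element fixes a hyperplane in the tangent space. The orbifold structure is standard, so these elements are trivial and $X$ is smooth.

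The bundle $\cT_X$ is an extension of nef bundles, hence nef. By \cite[Main Theorem]{DPS94}, after an \'etale cover the Albanese map is a smooth fibration with Fano fibres $F$. Such a fibre is simply connected and has no holomorphic $1$-forms. So $\cG_i|_F$ is trivial for $i\geq2$, and $\cT_F\subset\cG_1|_F$. Since $L\not\equiv0$, we get $F=\PP^1$.

Conversely, the tangent bundle of a torus, or of a $\PP^1$-bundle over a torus, is an extension of a trivial bundle by a line bundle. So $c_2=0$. \qed

\section{Further remarks}

\subsection{Optimality of Theorem \ref{thm-main}}

\begin{ex}\label{ex-sharp}
Let $n\ge3$, and let $X$ be the weighted blow-up of a point of an abelian $n$-fold, with pairwise coprime weights $w_1,\dots,w_n$. It has isolated quotient singularities, and $K_X=(\sum w_i-1)E$, where $E$ is the exceptional divisor. Let $H=H_0-tE$ be ample, with $H_0$ pulled back from the abelian variety, and put $\Theta=H^{n-2}$. Then $q(E)<0$ and $N=K_X$.

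The tangent bundle is trivial away from $E$. Near $E$, the toric Euler sequence gives it the Chern roots $E,-w_1E,\dots,-w_nE$. So $s(\cT_X)=(1+\sum w_i^2)\,q(E)$, and
\[
\big(3\hc_2(X)-\hc_1(X)^2\big)\cdot\Theta=\frac12\Big(1-3\,\frac{1+\sum w_i^2}{(\sum w_i-1)^2}\Big)N^2\cdot\Theta .
\]
For $w_i=1+(m+i)\,n!$ and $m\to\infty$, the coefficient tends to $\frac{n-3}{2n}$. So no smaller constant works in \eqref{eq-main}, and Corollary \ref{cor-main} fails without nefness in every dimension $n\ge4$. Resolving the singular points and pulling back $H$ gives smooth examples with the same numbers.
\end{ex}

\begin{ex}\label{ex-cone}
Let $S$ be a smooth compact quotient of $\B^2$, and let $X$ be the projective cone over $(S,K_S)$. Then $K_X\sim0$, and the only singular point of $X$ is not log canonical. The section at infinity $H\cong S$ is ample with normal bundle $K_S$. So $c_2(X)\cdot H=c_2(S)-K_S^2<0$, and Miyaoka's inequality fails.
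\end{ex}

\begin{rem}
Question 5.2 of \cite{IJZ26} asks for an inequality in terms of the divisorial Zariski decomposition $P_\sigma+N_\sigma$. The proof of Lemma \ref{lem-Zar} shows that $R=N_\sigma-N$ is effective. Suppose that $q(P_\sigma,N_\sigma)=0$ and $P_\sigma\notin\ker q$. Then $q(P_\sigma,R)=0$ and $q(R)=q(P,R)\ge0$, so $q(R)=0$ by (H1) and (H2). Hence $q(P)=q(P_\sigma)$ and $q(N)=q(N_\sigma)$. Under these assumptions, \eqref{eq-main} holds with $N_\sigma$ in place of $N$.
\end{rem}

\subsection{On the equality cases}

\begin{ex}\label{ex-bundle}
Let $S=\B^2/\Gamma$ be smooth and compact with $b_1(S)>0$, and let $T=\C/\Lambda$ be an elliptic curve. A homomorphism $\chi\colon\Gamma\to\C$ defines a flat principal $T$-bundle $X=(\B^2\times T)/\Gamma$, which is K\"ahler. Its class is the image of $\chi$ in $H^1(S,\cO_S)/H^1(S,\Lambda)$. For very general $\chi$ this class has infinite order, so $X$ is not projective. Hence no finite \'etale cover of $X$ is the product of an elliptic curve and a ball quotient.
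\end{ex}

Finally, Theorem \ref{thm-eq} does not hold as stated for nef and big classes. Let $T$ be the elliptic curve with an automorphism of order three. The crepant resolution of $T^3/\mu_3$ is simply connected, and $c_2\cdot\alpha=0$ for the pull-back $\alpha$ of an ample class. A classification for such polarizations would have to be bimeromorphic.

\end{document}
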